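\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[]{A short derivation of the Garnier and discrete Garnier equations for bi-orthogonal systems on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witte showed that the polynomials bi-orthogonal on the unit circle for a regular semi-classical weight solve the Garnier system in the positions of the singularities, and a multi-variable discrete fifth Painlev\'e system in the degree. We give short, self-contained proofs of both theorems for any number of variables. The recurrences come from writing one vector in two bases of a module of rank two. Hamilton's equations come from an equality of mixed derivatives and a contour integral, with no use of the Schlesinger equations or of the Garnier--Okamoto theorem.
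\end{abstract}

\maketitle

\section{The Algebraic Structure of Bi-orthogonality}

Let $w$ be a complex weight on the unit circle $\T$. We identify it with its Fourier series and form its Toeplitz determinants,
\begin{equation}
  w(z)=\sum_{k\in\Z}w_kz^k,\qquad I_n=\det[w_{i-j}]_{i,j=0}^{n-1},\qquad I_0=1 .
\end{equation}
The series is formal, and will only be differentiated or multiplied by polynomials. We write $[z^m]$ for the coefficient of $z^m$, and assume that $I_n\ne0$ for all $n$. By Cramer's rule there is then a unique monic polynomial $P_n$ of degree $n$ with
\begin{equation}\label{orth}
  [z^m](wP_n)=0,\qquad 0\le m<n,
\end{equation}
and $h_n:=[z^n](wP_n)$ equals $I_{n+1}/I_n$. There is also a unique polynomial $P_n^*$ of degree at most $n$ with $P_n^*(0)=1$ and $[z^m](wP_n^*)=0$ for $1\le m\le n$. The bi-orthogonal system of $w$ consists of $\phi_n=\kappa_nP_n$ and $\bar\phi_n(z)=\kappa_nz^nP^*_n(1/z)$, where $\kappa_n^2=1/h_n$. We put $r_n=P_n(0)$.

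For regular semi-classical weights Forrester and Witte \cite{FW06} showed that this system deforms isomonodromically, as Magnus \cite{Mag} had done on the line. With one free singularity they obtained the discrete fifth Painlev\'e equation \cite{FW03}. Witte \cite{Wi} then proved two theorems for an arbitrary number of singularities. His Proposition 3.1 identifies the deformation with the Hamiltonian flow of the Garnier system, and his Proposition 4.3 characterises the polynomials by the discrete Garnier equations. These are Propositions \ref{garnier} and \ref{discrete} below, and we prove them starting from \eqref{orth}. The references serve for attribution and comparison only.

The larger saving is in the first theorem. Its proof in \cite{Wi} inserts interpolation formulae into the Schlesinger equations and reduces the outcome with some fifteen summation identities. One can instead invoke the theorem of Garnier and Okamoto that such isomonodromic deformations are Hamiltonian \cite{Ga,Ok,IKSY}, but that theorem contains the difficulty. The proofs of it known to us either compute the evolution of the momenta and compare it with the derivatives of the Hamiltonian (see \cite{IKSY}, and \cite{MOA} for a recent general treatment), or construct a two-form on a space of connections and express it in co-ordinates \cite{Kr,Ko}. We compute neither side of the equation for the momenta. Instead we restrict the Hamiltonian to the graph of $P_n'/P_n$, where it becomes a contour integral, and the equation follows from Cauchy's theorem. This is an argument of Hamilton--Jacobi type, which we have not seen in this setting. Its nearest relative is the observation of Suleimanov, developed by Zabrodin and Zotov \cite{ZZ}, that the linear problem of a Painlev\'e equation is a Schr\"odinger equation for its Hamiltonian.

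For the second theorem the gain is one of economy. The proof in \cite{Wi} rests on the theory of \cite{FW06}, with its four sequences of spectral coefficients, their expansions, and their linear and bilinear relations. We replace this theory by Lemma \ref{basis} and a change of basis. The idea behind that lemma is that a determinant of approximants and remainders is a polynomial with a known factor. It is due to Laguerre \cite{La}, is used in \cite{Mag,FW06}, and drives the Pad\'e method of Yamada \cite{Ya}; see also \cite{Man,NY}. The variables and the final form of the equations are Witte's.

Let $\M_n$ be the set of pairs $(P,E)$ such that
\begin{equation}
  P\in\C[z],\qquad E\in z^n\C[[z]],\qquad
  \tilde E:=E-wP\ \text{ contains only finitely many positive powers of } z .
\end{equation}
This is a formal version of the jump condition in the Riemann--Hilbert problem for the polynomials, for which see \cite{FW06}. Each $\M_n$ is a $\C[z]$-module, and $\M_{n+1}\subset\M_n$. Let $E_n$ be the part of $wP_n$ in non-negative powers of $z$, so that $2\kappa_nE_n$ is the expansion at the origin of the associated function $\epsilon_n$ of \cite{Wi}. By \eqref{orth},
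\begin{equation}
  u_n:=(P_n,E_n)\in\M_n,\qquad E_n=h_nz^n+{\rm O}(z^{n+1}),\qquad \tilde E_n={\rm O}(z^{-1}).
\end{equation}
Series with a tilde are always read at infinity. For $u=(P,E)$ and $v=(Q,H)$ define
\begin{equation}\label{bracket}
  [u,v]:=EQ-PH=\tilde EQ-P\tilde H .
\end{equation}

\begin{lemma}\label{basis}
Put $\gamma_n=h_nr_{n+1}$. Then $[u_n,u_{n+1}]=\gamma_nz^n$ and $\tilde E_n=\gamma_nz^{-1}+{\rm O}(z^{-2})$. If $r_{n+1}\ne0$, then $u_n,u_{n+1}$ is a basis of $\M_n$ over $\C[z]$, with
\begin{equation}\label{cramer}
  \gamma_nz^n\,v=[u_n,v]\,u_{n+1}-[u_{n+1},v]\,u_n ,
\end{equation}
and $P_n,P_{n+1}$ have no common zero.
\end{lemma}
\begin{proof}
For $u,v\in\M_n$ the first expression in \eqref{bracket} has no powers below $z^n$, and the second has finitely many positive powers. Hence $[u,v]\in z^n\C[z]$. For $[u_n,u_{n+1}]$ the second expression has degree at most $n$. The coefficient of $z^n$ is $h_nr_{n+1}$ by the first expression and $[z^{-1}]\tilde E_n$ by the second.

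Equation \eqref{cramer} is Cramer's rule and holds for every pair $v$. For $v\in\M_n$ both brackets lie in $z^n\C[z]$, so we have a basis. For $v=u_0$ the brackets are still polynomials, and the first component of \eqref{cramer} writes $\gamma_nz^n$ as a polynomial combination of $P_n$ and $P_{n+1}$. A common zero could thus only be $z=0$, but $P_{n+1}(0)\neq0$.
\end{proof}

\section{Regular Semi-classical Weights and their Deformations}

Take distinct points $t_0=0,\,t_1,\dots,t_N,\,t_{N+1}=1$ and exponents $\rho_0,\dots,\rho_{N+1}\in\C$, and put
\begin{equation}
  J=\prod_{k=0}^{N+1}(z-t_k)^{\rho_k},\qquad W=\prod_{k=0}^{N+1}(z-t_k),\qquad
  2V=W\frac{J'}{J}=\sum_{l=0}^{N+1}(-1)^lm_lz^{N+1-l}.
\end{equation}
Thus $m_0=\sum_k\rho_k$ and $2V(t_k)=\rho_kW'(t_k)$. With $\tau=t_1\cdots t_N$ we have $W'(0)=(-1)^{N+1}\tau$. The only property of a regular semi-classical weight that the discrete equations need is the recurrence for its moments,
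\begin{equation}\label{pearson}
  Ww'=2Vw .
\end{equation}
For the Hamiltonian equations we fix $j\in\{1,\dots,N\}$, write $t=t_j$, and denote $\partial/\partial t$ by a dot. We then also use that the moments are locally holomorphic in $t$, with
\begin{equation}\label{deform}
  (z-t)\dot w=-\rho_jw,\qquad W_j(w'+\dot w)=2V_jw ,
\end{equation}
where $W_j=W/(z-t)$ and $2V_j=(2V-\rho_jW_j)/(z-t)$ are polynomials.

The weights of \cite{Wi} have these properties. The singularities on $\T$, of which $1$ is always one, cut $\T$ into arcs, and on each arc the weight is a constant multiple of a branch of $J$. So $w_k$ is a fixed linear combination of integrals $\int\zeta^{-k-1}J(\zeta)\,d\zeta$ along paths that join singularities and move with them. The function $J$ satisfies \eqref{pearson} and \eqref{deform}. When the exponents at the end points have large real parts, these equations pass to the Fourier series by integration by parts and differentiation under the integral sign. Analytic continuation in the exponents gives the other cases.

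Each of the three equations has the form $\partial w=\lambda w$ with $\partial=\xi\partial_z+\eta\partial_t$, where $\xi,\eta,\lambda$ are polynomials in $z$ and $\xi(0)=0$. It follows that
\begin{equation}\label{stable}
  (\partial E-\lambda E)-w\,\partial P=\partial\tilde E-\lambda\tilde E .
\end{equation}
Hence the operator $(P,E)\mapsto(\partial P,\partial E-\lambda E)$ sends $u_n$ and $u_{n+1}$ into $\M_n$. We call the three operators $\D$, $\D_j$ and $\D_j^\circ$, in the order of the equations. Explicitly,
\begin{equation}\label{ops}
\begin{gathered}
  \D(P,E)=(WP',\,WE'-2VE),\qquad
  \D_j(P,E)=\big((z-t)\dot P,\,(z-t)\dot E+\rho_jE\big),\\
  (z-t)\D_j^\circ=\D+W_j\D_j .
\end{gathered}
\end{equation}

Suppose that $r_{n+1}\ne0$. By Lemma \ref{basis} there are unique polynomials $\Theta_n,a_n,b_n,c_n$ with
\begin{equation}\label{system}
  \D u_n=\Theta_nu_{n+1}-a_nu_n,\qquad \D u_{n+1}=b_nu_{n+1}-c_nu_n .
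\end{equation}
The first equation is the first row of the spectral system of \cite{Wi}, with $\phi^*_n$ eliminated in favour of $\phi_{n+1}$. In the notation used there, $a_n$ is $\Omega_n+V$ and our $\Theta_n$ is $(\kappa_{n+1}/\kappa_n)\Theta_n$. The constant factor does not affect either theorem.

\begin{proposition}\label{spectral}
These polynomials satisfy
\begin{gather}
  b_n=a_n-2V+nW/z,\qquad W\ \text{ divides }\ a_nb_n-\Theta_nc_n, \label{trdet}\\
  \Theta_n=(n+1+m_0)z^N+\dots+(-1)^N(n-\rho_0)\tau\,r_n/r_{n+1}, \label{endsT}\\
  a_n=(1+m_0)z^{N+1}+\dots+(-1)^N(n-\rho_0)\tau . \label{endsa}
\end{gather}
\end{proposition}
\begin{proof}
Leibniz's rule gives $[\D u,v]+[u,\D v]=W[u,v]'-2V[u,v]$. For $u=u_n$, $v=u_{n+1}$ this is the formula for $b_n$. At a zero of $W$ the first components of \eqref{system} form a homogeneous linear system with the non-zero solution $(P_n,P_{n+1})$, so its determinant vanishes. This proves \eqref{trdet}.

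By \eqref{cramer}, $\gamma_nz^n\Theta_n$ and $\gamma_nz^na_n$ are the cases $m=n$ and $m=n+1$ of
\begin{equation}\label{wronsk}
  [u_m,\D u_n]=WE_mP_n'+P_m(2VE_n-WE_n').
\end{equation}
At the origin the first term is ${\rm O}(z^{n+1})$ and the second begins with $r_m(\rho_0-n)W'(0)h_nz^n$. At infinity we may replace $E$ by $\tilde E$, by \eqref{bracket} and \eqref{stable}. The two terms then begin with $n\gamma_mz^{N+n}$ and $(1+m_0)\gamma_nz^{N+m}$. This gives \eqref{endsT} and \eqref{endsa}.
\end{proof}

\begin{proposition}\label{time}
If \eqref{deform} holds, then $\D_ju_n=\sigma u_{n+1}-\beta u_n$, where $\sigma=-\Theta_n(t)/W'(t)$ and $\beta$ is a polynomial with $\beta(t)=-a_n(t)/W'(t)$.
\end{proposition}
\begin{proof}
Lemma \ref{basis} gives such an expansion with polynomials $\sigma,\beta$. Since $\gamma_nz^n\sigma=[u_n,\D_ju_n]$ is ${\rm O}(z^n)$ at infinity, $\sigma$ does not depend on $z$. By \eqref{ops}, $(\D+W_j\D_j)u_n$ lies in $(z-t)\M_n$. Hence $\Theta_n+W_j\sigma$ and $a_n+W_j\beta$ vanish at $z=t$.
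\end{proof}

We call the index $n$ \emph{generic} if $r_{n+1}\ne0$, $\Theta_n$ has degree exactly $N$, and $\Theta_n$ has no zero in common with $W$. These conditions are in force in \cite{Wi} too: the first two are needed there to define $\Theta_n$ and its $N$ zeros, and the third is among the stated generic conditions. By \eqref{endsT} they imply $r_n\ne0$.

\section{Hamilton's Equations and the Garnier System}

In this section $n$ is a fixed generic index, the zeros $q_1,\dots,q_N$ of $\Theta_n$ are distinct, and \eqref{deform} holds for each $j$. Define
\begin{equation}
  p_s=-\frac{a_n(q_s)}{W(q_s)},\qquad \Lambda(z)=\prod_{s=1}^N(z-q_s),\qquad \kappa=-n(1+m_0).
\end{equation}

\begin{proposition}[{\cite[Proposition 3.1]{Wi}}]\label{garnier}
The variables $q_s,p_s$ solve the Garnier system
\begin{equation}\label{hamilton}
  \frac{\partial q_s}{\partial t_j}=\frac{\partial K_j}{\partial p_s},\qquad
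  \frac{\partial p_s}{\partial t_j}=-\frac{\partial K_j}{\partial q_s},\qquad j,s=1,\dots,N,
\end{equation}
with the Hamiltonians
\begin{equation}\label{ham}
  K_j=\frac{\Lambda(t_j)}{W'(t_j)}\sum_{s=1}^N\frac{W(q_s)}{(t_j-q_s)\Lambda'(q_s)}
  \left[p_s^2+\left(\frac{2V(q_s)}{W(q_s)}-\frac n{q_s}+\frac1{q_s-t_j}\right)p_s+\frac{\kappa}{q_s(q_s-1)}\right].
\end{equation}
The associated Fuchsian equation, satisfied by $P_n$ and $E_n/J$, is $\phi''+C_1\phi'+C_2\phi=0$ with
\begin{equation}\label{fuchs}
\begin{gathered}
  C_1=\sum_{k=0}^{N+1}\frac{1-\theta_k}{z-t_k}-\sum_{s=1}^N\frac1{z-q_s},\\
  z(z-1)C_2=\kappa-\sum_{j=1}^N\frac{t_j(t_j-1)K_j}{z-t_j}+\sum_{s=1}^N\frac{q_s(q_s-1)p_s}{z-q_s}.
\end{gathered}
\end{equation}
Here $\theta_0=n-\rho_0$ and $\theta_k=-\rho_k$ for $k\ge1$. The exponents at infinity are $-n$ and $1+m_0$, so that $\theta_\infty=n+1+m_0$.
\end{proposition}

\begin{proof}
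We drop the subscript $n$, fix $j$, and write $t=t_j$.

\emph{The linear equations.} The first components of \eqref{system} give
\begin{equation}\label{raise}
  \Theta P_{n+1}=WP'+aP
\end{equation}
and $WP'_{n+1}=bP_{n+1}-cP$. Eliminating $P_{n+1}$ and using \eqref{trdet} we get $P''+C_1P'+C_2P=0$, where
\begin{equation}
  C_1=\frac{W'+2V}{W}-\frac nz-\frac{\Theta'}{\Theta},\qquad
  C_2=\frac{a'}{W}-\frac{a\Theta'}{W\Theta}-\frac{ab-\Theta c}{W^2}.
\end{equation}
The second components give the same equation for $E/J$. This $C_1$ is the one in \eqref{fuchs}. By \eqref{trdet}, $C_2$ has at most simple poles, at the zeros of $W\Theta$, and its residue at $q_s$ is $p_s$. At infinity $zC_1\to2+m_0-n$, so $z^2C_2=-z^2(P''+C_1P')/P\to\kappa$. This gives the exponents at infinity. It also gives \eqref{fuchs}, by partial fractions, once we have shown that $\Res_{z=t}C_2=-K_j$.

Eliminating $P_{n+1}$ from Proposition \ref{time} in the same way, we get
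\begin{equation}\label{lax}
  \dot P=AP'+BP,\qquad A=\frac{\sigma W}{(z-t)\Theta},\qquad B=\frac{\sigma a/\Theta-\beta}{z-t}.
\end{equation}
The values of $\sigma$ and $\beta(t)$ show that $A(t)=-1$ and that $B$ is regular at $t$. So the finite poles of $A$ and $B$ are among the $q_s$, and $A$ vanishes at every zero of $W$ other than $t$. At infinity $A={\rm O}(z)$, and therefore $B=(\dot P-AP')/P$ is bounded.

We may assume that $P(q_s)\neq0$ for all $s$. Indeed, if $P(q_s)=0$ then $P'(q_s)=0$ by \eqref{raise}. The total derivative of $P(q_s)$ in $t$ is then $\dot P(q_s)=\sigma P_{n+1}(q_s)/(q_s-t)$, which is non-zero by Lemma \ref{basis}. Such values of $t$ are thus isolated, and the identities to be proved extend to them by continuity. Put
\begin{equation}
  y=\frac{P'}{P},\qquad g=C_1-\frac{A'}{A}=\frac{2V}{W}-\frac nz+\frac1{z-t},\qquad \alpha_s=\Res_{z=q_s}A .
\end{equation}
Then $p_s=y(q_s)$ by \eqref{raise}, and \eqref{ham} reads
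\begin{equation}\label{hamshort}
  K_j=\sum_{s=1}^N\alpha_s\left[p_s^2+g(q_s)p_s+\frac{\kappa}{q_s(q_s-1)}\right].
\end{equation}

\emph{The co-ordinates.} Let $R=E/(JP)$ be the ratio of the two solutions, expanded at the origin as $z^{-\rho_0}$ times a formal power series. Then
\begin{equation}
  R'=-\frac{[u_n,\D u_n]}{WJP^2}=-\frac{\gamma z^n\Theta}{WJP^2},\qquad
  \dot R=-\frac{[u_n,\D_ju_n]}{(z-t)JP^2}=-\frac{\gamma z^n\sigma}{(z-t)JP^2}=AR'.
\end{equation}
Dividing $\partial_tR'=\partial_z\dot R$ by $R'$ gives an identity between rational functions,
\begin{equation}
  \frac{\dot\gamma}{\gamma}+\frac{\dot\Theta}{\Theta}+\frac{1+\rho_j}{z-t}-2\frac{\dot P}{P}=-A\,(2y+g).
\end{equation}
Taking residues at $q_s$ we find $\dot q_s=\alpha_s\big(2p_s+g(q_s)\big)=\partial K_j/\partial p_s$.

\emph{The momenta.} The two linear equations say that $y'=-y^2-C_1y-C_2$ and $\dot y=(Ay+B)'$. Substituting the first into the second gives
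\begin{equation}\label{HJ}
  \dot y+A\Phi=\Psi,\qquad
  \Phi:=y^2+gy+\frac{\kappa}{z(z-1)},\qquad
  \Psi:=B'-A\left(C_2-\frac{\kappa}{z(z-1)}\right).
\end{equation}
By the properties of $A$, $B$ and $C_2$ found above, $\Psi={\rm O}(z^{-2})$ at infinity. Apart from the $q_s$ its only possible pole is a simple one at $t$, with residue $\Res_{z=t}C_2$.

Let $\Gamma$ be a union of small positively oriented circles about $q_1,\dots,q_N$, so that $\Phi$ and $\dot y$ are holomorphic inside $\Gamma$. For $x=(x_1,\dots,x_N)$ near $q$, let
\begin{equation}
  A_x(z)=-\frac{W(z)}{W'(t)(z-t)}\prod_{s=1}^N\frac{t-x_s}{z-x_s},\qquad\text{so that }A_q=A .
\end{equation}
Keeping $t$ and the function $y$ fixed, evaluate $K_j$ at co-ordinates $x_s$ and momenta $y(x_s)$. The sum \eqref{hamshort} is then a sum of residues,
\begin{equation}\label{contour}
  K_j\big(x_1,\dots,x_N;\,y(x_1),\dots,y(x_N)\big)=\frac1{2\pi i}\oint_\Gamma A_x\Phi\,dz .
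\end{equation}
Differentiate with respect to $x_s$ at $x=q$, and use $A\Phi=\Psi-\dot y$. This gives
\begin{equation}\label{key}
  \frac{\partial K_j}{\partial q_s}+y'(q_s)\frac{\partial K_j}{\partial p_s}
  =\frac1{2\pi i}\oint_\Gamma(\Psi-\dot y)\left(\frac1{z-q_s}-\frac1{t-q_s}\right)dz .
\end{equation}
The last factor vanishes at $z=t$. Its product with $\Psi$ is therefore holomorphic outside $\Gamma$ and ${\rm O}(z^{-2})$ at infinity, and integrates to zero. By Cauchy's formula the right-hand side is $-\dot y(q_s)$. Since $\partial K_j/\partial p_s=\dot q_s$, we conclude that
\begin{equation}
  -\frac{\partial K_j}{\partial q_s}=\dot y(q_s)+y'(q_s)\dot q_s=\dot p_s .
\end{equation}
Finally, \eqref{contour} at $x=q$ gives $K_j=\frac1{2\pi i}\oint_\Gamma\Psi\,dz=-\Res_{z=t}C_2$, which completes the proof of \eqref{fuchs}.
\end{proof}

\begin{remark}
Every $\alpha_s$ depends on all the co-ordinates, which is what makes the explicit form of $\partial K_j/\partial q_s$ unwieldy. In \eqref{contour} the whole dependence on $x_s$ lies in the single factor $(t-x_s)/(z-x_s)$. For this reason no summation identity is needed, and the proof for general $N$ is no longer than the proof for the sixth Painlev\'e equation.
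\end{remark}

\section{The Discrete Garnier Recurrences}

We now let $n$ vary and assume that every $n\ge0$ is generic. Neither \eqref{deform} nor Section 3 is used. Following \cite{Wi} we define $f^j_n$ and $\omega^j_n$ by
\begin{equation}\label{vars}
  t_jf_n^j=\frac{\Theta_n(t_j)}{\Theta_n(1)},\qquad \omega_n^j=(-1)^N[z^j]\,a_n,\qquad j=1,\dots,N,
\end{equation}
and we set $f_n^{N+1}=1$. For $N=1$ and $t=t_1$ the recurrences to be proved are the discrete fifth Painlev\'e equation in the form
\begin{gather*}
  tf_nf_{n+1}=\frac{[\omega_n+n-\rho_0-(1+m_0)t]\,[\omega_n+n-m_1-t]}
                   {[\omega_n+(n-\rho_0)t-1-m_0]\,[\omega_n+nt-m_1-1]},\\
  \omega_n+\omega_{n-1}+(2n-1-\rho_0)t-2-m_0-m_1=(n-\rho_0)\frac{1-t}{f_n-1}+(n+1+m_0)\frac{1-t}{tf_n-1}.
\end{gather*}
For every $N$ they are the co-ordinate form of the two identities \eqref{linear} and \eqref{bilinear} below, which are due to Forrester and Witte \cite{FW06}.

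\begin{lemma}\label{twobases}
For $n\ge1$,
\begin{gather}
  u_{n+1}=\left(z+\frac{r_{n+1}}{r_n}\right)u_n-\frac{\gamma_n}{\gamma_{n-1}}\,z\,u_{n-1}, \label{three}\\
  a_n+a_{n-1}-2V+(n-1)\frac Wz=\left(z+\frac{r_{n+1}}{r_n}\right)\Theta_n, \label{linear}
\end{gather}
and for $n\ge0$,
\begin{equation}\label{bilinear}
  a_n(a_n-2V)=\frac{\gamma_{n+1}}{\gamma_n}\,z\,\Theta_n\Theta_{n+1}\qquad\text{at } z=t_1,\dots,t_{N+1}.
\end{equation}
\end{lemma}
\begin{proof}
Expand $u_{n+1}\in\M_{n-1}$ in the basis $u_{n-1},u_n$. By \eqref{cramer} the coefficient of $u_{n-1}$ is $-\gamma_nz/\gamma_{n-1}$. The first components then show that the coefficient of $u_n$ is monic and linear, with value $r_{n+1}/r_n$ at $0$. This is \eqref{three}.

Now \eqref{system} expresses the vector $\D u_n$ in two bases,
\[
  \Theta_nu_{n+1}-a_nu_n=\D u_n=b_{n-1}u_n-c_{n-1}u_{n-1}.
\]
Inserting \eqref{three} and comparing coefficients gives
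\[
  a_n+b_{n-1}=(z+r_{n+1}/r_n)\Theta_n,\qquad c_{n-1}=(\gamma_n/\gamma_{n-1})z\Theta_n .
\]
With \eqref{trdet}, the first of these is \eqref{linear}, and the second, at index $n+1$, gives \eqref{bilinear}.
\end{proof}

To state the general result we need some abbreviations. Put
\begin{align}
  X_n(z)&=(n-\rho_0)\frac{\tau}{z}+\sum_{l=1}^N\omega_n^lz^{l-1}+(-1)^N(1+m_0)z^N,\\
  Y_n(z)&=n\frac{\tau}{z}+\sum_{l=1}^N\big(\omega_n^l+(-1)^lm_{N+1-l}\big)z^{l-1}+(-1)^Nz^N .
\end{align}
Let $T$ be the list $(t_1,\dots,t_N,1)$, and let $T_k$ be this list without its $k$-th entry. Write $e_l$ for the elementary symmetric functions of a list, and $\Delta(x_1,x_2,\dots)=\prod_{i<k}(x_k-x_i)$. Define linear forms in the $f_n^k$ by
\begin{equation}
  S_l=\sum_{k=1}^{N+1}(-1)^{N+1-k}t_k\Delta(T_k)e_l(T_k)f_n^k,\qquad
  S_*=\sum_{k=1}^{N+1}(-1)^{N+1-k}\Delta(T_k)f_n^k ,
\end{equation}
and note that $S_N=\tau S_*$. Lastly, let $F=w_0+2\sum_{k\ge1}w_kz^k$ be the Carath\'eodory series, and put
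\begin{equation}
  U=WF'-2VF,\qquad G=2V-U/w_0 .
\end{equation}

\begin{proposition}[{\cite[Proposition 4.3]{Wi}}]\label{discrete}
For $j=1,\dots,N$ the variables \eqref{vars} satisfy
\begin{equation}\label{dGa}
  t_jf_n^jf_{n+1}^j=\frac{X_n(t_j)Y_n(t_j)}{X_n(1)Y_n(1)},\qquad n\ge0,
\end{equation}
and, for $n\geq 1$,
\begin{equation}\label{dGb}
  (-1)^j(\omega_n^j+\omega_{n-1}^j)+m_{N+1-j}
  =(n-1)e_{N+1-j}(T)+(n-\rho_0)\frac{S_{N-j}}{S_*}-(n+1+m_0)\frac{S_{N+1-j}}{S_0}.
\end{equation}
No denominator vanishes. The series $U$ and $G$ are polynomials, and the initial values are
\begin{equation}\label{init}
  f_0^j=\frac{G(t_j)}{t_jG(1)},\qquad
  (-1)^N\omega_0^j=\frac12[z^j]\,G-\frac{w_0}{2w_{-1}}[z^{j-1}]\,G .
\end{equation}
Together with the normalisation $w_0$, these equations determine the whole bi-orthogonal system.
\end{proposition}

\begin{proof}
By \eqref{endsa} we have $zX_n=(-1)^Na_n$ and $zY_n=(-1)^N(a_n-2V)$. So \eqref{dGa} is the quotient of \eqref{bilinear} at $z=t_j$ by \eqref{bilinear} at $z=1$, where the right-hand side is non-zero.

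Lagrange interpolation at the points of $T$, with $\prod_{1\le i\le N+1,\,i\ne k}(t_k-t_i)=(-1)^{N+1-k}\Delta(T)/\Delta(T_k)$, gives
\[
  \Theta_n(z)=\frac{\Theta_n(1)}{\Delta(T)}\,S(z),\qquad S(z):=\sum_{l=0}^N(-1)^lS_lz^{N-l}.
\]
As $n$ is generic, $S_0$ and $S_N=\tau S_*$ are non-zero. Comparing the leading and the constant coefficient with \eqref{endsT}, we obtain
\begin{equation}\label{interp}
  \Theta_n=\frac{n+1+m_0}{S_0}\,S,\qquad \frac{r_{n+1}}{r_n}\,\Theta_n=\frac{n-\rho_0}{S_*}\,S .
\end{equation}
Insert these in \eqref{linear}. The coefficient of $z^j$, multiplied by $(-1)^{N+j}$, is \eqref{dGb}.

For $n=0$ we have $P_0=1$, $2E_0=w_0+F$, $r_1=-w_{-1}/w_0$ and $\gamma_0=w_0r_1$. Then \eqref{wronsk} reads $\gamma_0\Theta_0=w_0V-U/2$, that is $G=2r_1\Theta_0$. In particular $G$ and $U$ are polynomials. The first component of \eqref{system} gives $a_0=\Theta_0P_1=\frac12(1+z/r_1)G$, and \eqref{init} follows.

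Since $f_n^j\ne0$, equations \eqref{dGa}--\eqref{init} determine all the $f^j_n$ and $\omega^j_n$ in turn. From them we recover $\Theta_n$ and $r_{n+1}/r_n$ by \eqref{interp}, $a_n$ by \eqref{vars} and \eqref{endsa}, and $\gamma_{n+1}/\gamma_n$ by \eqref{bilinear} at $z=1$. Starting from $r_0=1$ and $\gamma_0=w_0r_1$, this gives every $r_n$ and $\gamma_n$, hence $h_n=\gamma_n/r_{n+1}$ and $I_n=h_0\cdots h_{n-1}$. The $P_n$ follow from \eqref{three}, with $P_0=1$ and $P_1=z+r_1$. Finally $P_n^*=(P_{n+1}-zP_n)/r_{n+1}$, because by \eqref{orth} the right-hand side has the properties that define $P_n^*$.
\end{proof}

\begin{remark}
In the arXiv version of \cite[Proposition 4.3]{Wi} the first term of $(-1)^N\omega_0^j$ is printed as $-\frac12[z^j](2V+\kappa_0^2U)$, whereas \eqref{init} has $\frac12[z^j](2V-\kappa_0^2U)$. The printed sign of $V$ is a slip: it yields the coefficient of $\Omega_0-V$ instead of that of $\Omega_0+V$. For $N=2$, \eqref{init} agrees with the values of $\omega_0$ and $\varpi_0$ in Proposition 4.2 of the same paper.
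\end{remark}

\begin{remark}
Proposition \ref{discrete} holds for every formal solution of the moment recurrence \eqref{pearson} for which all $I_n\neq0$ and all indices are generic. The proof needs no convergence, no distinctness of the zeros of $\Theta_n$, and no separate hypothesis $\rho_k\notin\Z_{\ge0}$.
\end{remark}

\end{document}
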